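# A short proof of sharp propagation for a time-periodic free boundary problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Ma and Wang proved that a time-periodic monostable free boundary problem has a unique semi-wave, and that every solution converges to it in position, speed and profile. We give a short proof of both theorems under the same hypotheses. One rigidity lemma yields existence, uniqueness and monotonicity of the semi-wave, and convergence along a sequence of times. One barrier formula then gives full convergence. The only outside tools are textbook facts about parabolic equations on prescribed domains.

## 1. Introduction

Let $d,h_0>0$ and $0<\delta<1$. Consider

$$
\begin{cases}
u_t-du_{xx}=f(t,u), & t>0,\ g(t)<x<h(t),\\
u(t,g(t))=u(t,h(t))=\delta,\\
g'(t)=-\frac d\delta u_x(t,g(t)),\quad h'(t)=-\frac d\delta u_x(t,h(t)),\\
-g(0)=h(0)=h_0,\quad u(0,\cdot)=u_0,
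\end{cases}\tag{1}
$$

where $u_0\in C^2[-h_0,h_0]$ is positive and $u_0(\pm h_0)=\delta$. The hypotheses on $f:\mathbb R\times[0,\infty)\to\mathbb R$ are those of [1]:

- $f$ is $T$-periodic in $t$, Hölder continuous in $t$ uniformly in $u$, and $C^1$ in $u$ uniformly in $t$. In particular, $f$ and $f_u$ are jointly continuous.
- $f(t,0)=f(t,1)=0$, $f>0$ for $0<u<1$, $f<0$ for $u>1$, and $f_u(t,0)>0>f_u(t,1)$.

A *semi-wave* is a $T$-periodic pair $(k,\Phi)$, with $k$ continuous and $\Phi\ge0$ bounded, that solves

$$
\Phi_t-d\Phi_{yy}+k(t)\Phi_y=f(t,\Phi)\ \ (y>0),\qquad
\Phi(t,0)=\delta,\quad \Phi_y(t,0)=\tfrac\delta d k(t),\quad \Phi(t,\infty)=1
$$

classically. Boundedness is automatic when the last limit is uniform in $t$, as it is in [1].

**Theorem A.** *There is exactly one semi-wave $(k,\Phi)$. It satisfies $k>0$, and $\Phi_y>0$ on $\mathbb R\times[0,\infty)$.*

**Theorem B.** *Let $(u,g,h)$ be the global classical solution of (1), and put $K(t)=\int_0^tk$. As $t\to\infty$, the functions $h-K$ and $g+K$ have finite limits, $h'-k\to0$, $g'+k\to0$, and*

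$$
\sup_{0\le x\le h(t)}|u(t,x)-\Phi(t,h(t)-x)|\to0,\qquad
\sup_{g(t)\le x\le 0}|u(t,x)-\Phi(t,x-g(t))|\to0 .
$$

As in [1], the solution in Theorem B is taken as given. Every estimate we need for it is proved below.

### Previous results

Theorems A and B are the two main results of Du, Ma and Wang [1, Theorems 1.1 and 1.2]. The autonomous case is due to Du [3]. An earlier paper, quoted in [1] and called MDW here, established spreading for (1). Under a strong KPP condition it also obtained the semi-wave and the mean speed. I know MDW only through [1] and use none of its estimates.

For the related Stefan problem with boundary value $0$, Du, Guo and Peng [4] constructed periodic logistic semi-waves. Sharp convergence was proved by Du, Matsuzawa and Zhou [5] in the autonomous case, and by Sun, Lou and Zhou [6] for periodic Fisher–KPP equations. Du and Ma [2] have since adapted the method of [1] to that problem.

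The only proof of Theorems A and B that I know is the one in [1]. It takes a priori estimates, free boundary comparison principles and the existence argument from MDW. It then uses:

1. a two-case sliding argument for uniqueness;
2. decay estimates for $1-\Phi$ and its derivatives;
3. two different barriers, each with an implicitly defined boundary correction, to bound $h-K$;
4. a second sliding argument, with an auxiliary periodic boundary value problem, to identify a limit of the solution;
5. a retuned upper barrier to obtain convergence.

### What is new

The contribution is the proof, which simplifies [1] in three ways.

- **A single sliding argument.** Lemma 1 says that one front cannot catch up with a different front from behind. It gives uniqueness and monotonicity, and it identifies the limits of the solution. It also gives existence without a fixed point argument for the speed: a front that travels farthest in one period must repeat itself.
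- **No preliminary bound on $h-K$.** Lemma 1 involves only the past. It can therefore be applied at record times of $h-K$, whether or not that function is bounded.
- **A single barrier formula.** We multiply the semi-wave by the stationary factor $1\pm e^{-\lambda x}$. One computation covers both signs. It needs no extension of the profile, boundary correction, gluing of two waves, or decay of derivatives.

Several ideas are borrowed. Sliding is due to Berestycki and Nirenberg [7]. Berestycki and Hamel [8] applied it to entire solutions and compared fronts with their own translates to prove periodicity. Liang and Zhou [9] applied it to entire solutions with a free boundary. Hopf's lemma at a contact of two free boundaries is used in [1]. The scheme "convergence along a sequence, then stability" goes back to Fife and McLeod [10], and multiples of a semi-wave serve as barriers in [5].

## 2. Normalization and standard tools

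Measure length in units of $\sqrt d$, and put

$$
w=\frac{u-\delta}{1-\delta},\qquad \mu=\frac{1-\delta}{\delta},\qquad F(t,w)=\frac{f(t,\delta+(1-\delta)w)}{1-\delta}.
$$

Then (1) becomes

$$
w_t-w_{xx}=F(t,w),\qquad w=0\ \text{ at }x=g,h,\qquad g'=-\mu w_x(t,g),\quad h'=-\mu w_x(t,h).\tag{2}
$$

We can write $F(t,w)=c(t,w)(1-w)$, where $c$ is continuous, periodic in $t$, and positive for $w>-1/\mu$. Fix $\sigma,\Lambda>0$ and $\eta\in(0,1)$ such that

$$
\sigma\le c\le\Lambda^2\ \text{ and }\ |F_w|\le\Lambda^2\quad(0\le w\le2),\qquad F_w\le-\sigma\quad(1-\eta\le w\le1).\tag{3}
$$

Let $L_\kappa=\partial_t-\partial_{yy}+\kappa(t)\partial_y$. The profile $v(t,y)=w(t,h(t)-y)$ satisfies, with $\kappa=h'$,

$$
L_\kappa v=F(t,v),\qquad v(t,0)=0,\tag{4}
$$

$$
\kappa(t)=\mu v_y(t,0).\tag{5}
$$

A normalized semi-wave $\phi=(\Phi-\delta)/(1-\delta)$ solves the same equations with $\kappa=k$.

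We use solvability and comparison for Dirichlet problems, the strong maximum principle, Hopf's lemma, and the $L^p$ and Schauder estimates; see [11]. We record three routine consequences.

**(T1) Compactness.** Consider solutions of (4) with $0\le v\le2$ and with $\kappa$ piecewise continuous, $|\kappa|\le M$. The $L^p$ estimates bound the Hölder norms of $v$ and $v_y$ up to $y=0$, at distance at least $1$ from the rest of the boundary. The bounds depend only on $M$ and $F$.

Hence, if the domains of such solutions $v_n$ exhaust $\mathbb R\times[0,\infty)$, a subsequence converges locally uniformly together with its $y$-derivatives. If also $\kappa_n-\mu\partial_yv_n(\cdot,0)\to0$ locally uniformly, the limit solves (4)–(5). It is classical by Schauder theory.

**(T2) Maximum principle without initial data.** *Let $\kappa$ be bounded and $a>0$. Let $z$ be bounded on $\{t\le\tau,\ y\ge y_0\}$, with $z\ge0$ on $y=y_0$ and $(L_\kappa+a)z\ge0$ wherever $z<0$. Then $z\ge0$.*

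Indeed, for small $\gamma>0$ the function $\chi=e^{-\gamma t}+e^{\gamma y}$ satisfies $(L_\kappa+a)\chi>0$ and tends to infinity at infinity in this region. If $z+\varepsilon\chi$ were negative somewhere, it would attain a negative minimum with $y>y_0$, contradicting the differential inequality. Let $\varepsilon\downarrow0$.

**(T3) Comparison with the ODE.** *The solution of (2) satisfies $w\ge0$ for large $t$, and $\limsup_{t\to\infty}\sup_x w\le1$. Every normalized semi-wave satisfies $0\le\phi\le1$.*

Every solution of $p'=F(t,p)$ with $p(0)>-1/\mu$ tends monotonically to $1$. The one starting at $\max\{1,\sup w(0,\cdot)\}$ stays above $w$. The one starting at $\inf w(0,\cdot)\in(-1/\mu,0]$ stays below $w$ until it reaches $0$. From then on $w\ge0$, because $0$ is a subsolution.

The same argument applies to $\phi$, since $\inf\Phi(0,\cdot)>0$ by the strong maximum principle and $\Phi(0,\infty)=1$. Periodicity then gives $0\le\phi\le1$.

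## 3. The rigidity lemma

**Definition.** A *front* is a solution $V$ of (4)–(5) on $\mathbb R\times[0,\infty)$ whose *speed* $\kappa$ is bounded and which satisfies, for some $\nu>0$,

$$
1-e^{-\nu y}\le V(t,y)\le1.\tag{6}
$$

A front has $\kappa\ge\mu\nu>0$, and $V_y$ is bounded by (T1). We assume neither periodicity nor monotonicity.

**Lemma 1.** *Let $V_1,V_2$ be fronts with speeds $\kappa_1,\kappa_2$. Suppose that, for some $\tau$,*

$$
r(t):=\int_t^\tau(\kappa_1-\kappa_2)\ge0\qquad\text{for all }t\le\tau .
$$

*Then $V_1=V_2$ for $t\le\tau$. Moreover, every front satisfies $V_y\ge\nu e^{-\Lambda y}$, with $\nu$ as in (6).*

If the two free boundaries are placed so that they meet at time $\tau$, then $r(t)$ is the lead of the second over the first.

*Proof.* Let $\nu$ be the constant in (6) for $V_2$, define $R$ by $e^{-\nu R}=\eta$, and write $L=L_{\kappa_1}$. For $s\ge0$ set

$$
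z_s(t,y)=V_2(t,y+r(t)+s)-V_1(t,y),\qquad t\le\tau,\ y\ge0.
$$

Since $r'=\kappa_2-\kappa_1$ and $r\ge0$,

$$
Lz_s=F(t,V_1+z_s)-F(t,V_1),\qquad z_s(t,0)\ge1-e^{-\nu s}.
$$

We make two observations.

(a) *If $s\ge R$, or if $z_s\ge0$ for $y\le R$, then $z_s\ge0$ everywhere.* At a point where $y+s\ge R$ and $z_s<0$, we have $1-\eta\le V_1+z_s<V_1\le1$. There $(L+\sigma)z_s\ge0$ by (3). Apply (T2) with $y_0=0$ or $y_0=R$, respectively.

(b) *If $z_s\ge0$, then*

$$
z_s\ge(1-e^{-\nu s})e^{-\Lambda y}.\tag{7}
$$

Indeed, $(L+\Lambda^2)z_s\ge0$ by (3), whereas $(L+\Lambda^2)e^{-\Lambda y}=-\kappa_1\Lambda e^{-\Lambda y}\le0$. Apply (T2) to the difference of the two sides of (7).

The set $\{s>0:z_s\ge0\}$ is closed in $(0,\infty)$, and it is nonempty by (a). It is also open. For $s$ in the set, (7) gives a positive lower bound on $\{y\le R\}$. This survives a small change of $s$ because $\partial_yV_2$ is bounded, and then (a) applies. Hence $z_s\ge0$ and (7) hold for all $s>0$.

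It follows that $z_0\ge0$ and $(L+\Lambda^2)z_0\ge0$. Since $r\ge0=r(\tau)$, we also have

$$
z_0(\tau,0)=0,\qquad \mu\,\partial_yz_0(\tau,0)=\kappa_2(\tau)-\kappa_1(\tau)=r'(\tau)\le0 .
$$

The strong maximum principle and Hopf's lemma force $z_0\equiv0$. At $y=0$ this reads $V_2(t,r(t))=0$. Thus $r\equiv0$ by (6), and $V_1=V_2$ for $t\le\tau$.

For the last assertion, take $V_1=V_2=V$ and any $\tau$, divide (7) by $s$, and let $s\downarrow0$. ∎

## 4. Proof of Theorem A

Write $b_a(y)=1-e^{-ay}$, so that $L_\kappa b_a=(a^2+\kappa a)(1-b_a)$.

**Semi-waves are exactly the $T$-periodic fronts.** A periodic front is clearly a normalized semi-wave. Conversely, a semi-wave has $0\le\phi\le1$ by (T3), so $(L_k+\sigma)\phi\ge\sigma$ by (3). For small $\nu>0$ we have $(L_k+\sigma)b_\nu\le\sigma$. Thus $\phi\ge b_\nu$ by (T2).

Every front has positive speed and, by Lemma 1, positive $y$-derivative. It remains to show that there is exactly one periodic front.

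**Uniqueness.** Label two periodic fronts so that $D(t)=\int_0^t(\kappa_1-\kappa_2)$ has $D(T)\ge0$. Then $D(t-T)\le D(t)$ for all $t$. If $\tau$ maximizes $D$ on $[0,T]$, it follows that $D(\tau)-D(t)\ge0$ for all $t\le\tau$. By Lemma 1 and periodicity, the fronts coincide.

**Existence.** Fix $\nu>0$ with $\nu^2+\mu\Lambda\nu\le\sigma$; in particular $\nu\le\Lambda$. By (3), $b_\nu$ is a subsolution and $b_\Lambda$ a supersolution of (4) whenever $0\le\kappa\le\mu\Lambda$. Let $X$ be the set of fronts with $b_\nu\le V\le b_\Lambda$. Their speeds lie in $[0,\mu\Lambda]$, so $X$ is compact for the convergence in (T1).

To see that $X$ is nonempty, start from $v_n(0,\cdot)=b_\nu$. On the successive time intervals $[i/n,(i+1)/n]$, solve the Dirichlet problem (4) on the half-line with the constant drift $\kappa_n=\mu\partial_yv_n(i/n,0)$. By induction and comparison, $0\le\kappa_n\le\mu\Lambda$ and $b_\nu\le v_n\le b_\Lambda$. The Hölder bound in (T1) gives $\kappa_n-\mu\partial_yv_n(\cdot,0)\to0$ uniformly for $t\ge2$. Hence a subsequence of $v_n(\cdot+nT,\cdot)$ converges to an element of $X$.

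Now maximize the distance travelled in one period,

$$
J(V,t)=\mu\int_t^{t+T}V_y(s,0)\,ds,
$$

over $X\times[0,T]$. Let $(V,\tau)$ be a maximizer, and let $\kappa$ be the speed of $V$. Since $X$ is invariant under time shifts by multiples of $T$, we have for every $t\le\tau$

$$
\int_t^\tau\big(\kappa(s+T)-\kappa(s)\big)\,ds=J(V,\tau)-J(V,t)\ge0 .
$$

Lemma 1, applied to $V(\cdot+T,\cdot)$ and $V$, gives $V(t+T,\cdot)=V(t,\cdot)$ for $t\le\tau$. The periodic extension of $V|_{t\le\tau}$ is a periodic front. ∎

## 5. Proof of Theorem B

Let $\phi$ be the periodic front and $k$ its speed. Let $(w,g,h)$ solve (2), and put

$$
v(t,y)=w(t,h(t)-y),\qquad \rho(t)=h(t)-K(t).
$$

By the reflection $x\mapsto-x$, it suffices to prove the assertions about the right boundary.

### 5.1. Elementary bounds

**Lemma 2.** *We have $h(t)\to\infty$ and $g(t)\to-\infty$. There are $t_0,M,\nu>0$ such that for $t\ge t_0$ we have $0\le w\le\frac32$, both $h'$ and $-g'$ lie in $[0,M]$, and*

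$$
|1-w(t,x)|\le e^{-\sigma(t-t_0)}+e^{-\nu(h(t)-x)}+e^{-\nu(x-g(t))}.\tag{8}
$$

*Proof.* By (T3), choose $t_0>0$ such that $0\le w\le\frac32$ for $t\ge t_0$. Then $h'\ge0\ge g'$ for these times. Put $y=h(t)-x$ and consider the linear operator $P=\partial_t-\partial_{xx}+c(t,w(t,x))$. It satisfies

$$
Pw=c,\qquad P(1-w)=0,\qquad Pe^{-ay}=(c-a^2-ah')e^{-ay}.
$$

For large $\beta\ge\Lambda$, the function $B=2(1-e^{-\beta y})$ lies above $w$ at time $t_0$, because $w(t_0,\cdot)$ is Lipschitz, is at most $\frac32$, and vanishes at $y=0$. Also $PB\ge2c\ge Pw$, and $B\ge0=w$ on the free boundaries. Hence $w\le B$, which gives $h'\le2\mu\beta$. The same argument bounds $-g'$. Let $M$ be a common bound.

Choose $\nu>0$ with $\nu^2+M\nu\le\sigma$. Each term on the right of (8) is then a supersolution for $P$, and their sum is at least $1\ge|1-w|$ on the parabolic boundary. This proves (8).

Finally, let $\ell=h(t_0)-g(t_0)$ and $s\ge t_0$. On the region $s\le t\le s+1$, $0\le y\le\ell$, the function $\psi=(t-s)y(\ell-y)$ vanishes on the parabolic boundary. It satisfies $P\psi\le C$, with $C>0$ independent of $s$. Since $Pw\ge\sigma$, we get $w\ge\sigma\psi/C$, and so $h'(s+1)\ge\mu\sigma\ell/C$. Thus $h\to\infty$, and likewise $g\to-\infty$. ∎

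### 5.2. Convergence at record times

Call $t_n\to\infty$ a *record sequence* if, for one fixed choice of sign,

$$
\liminf_{n\to\infty}\ \pm\big[\rho(t_n)-\rho(t_n-s)\big]\ge0\qquad\text{for every }s\ge0 .
$$

A record sequence always exists. If $\rho$ is bounded, take $\rho(t_n)\to\limsup_{t\to\infty}\rho(t)$. Otherwise one of $\pm\rho$ is unbounded above, and for large $n$ we let $t_n$ be the first time it reaches $n$.

**Lemma 3.** *Along every record sequence,*

$$
v(t_n,\cdot)-\phi(t_n,\cdot)\to0\quad\text{in }C^1_{\rm loc}[0,\infty).\tag{9}
$$

*Proof.* Write $t_n=j_nT+\tau_n$ with $j_n\in\mathbb Z$ and $0\le\tau_n<T$. By Lemma 2 and (T1), every subsequence has a further subsequence along which $\tau_n\to\tau$ and $v(\cdot+j_nT,\cdot)\to V$, together with the $y$-derivatives. By (8) and (T3), $V$ is a front. Its speed $\kappa$ satisfies

$$
\int_{\tau-s}^\tau(\kappa-k)=\lim_{n\to\infty}\big[\rho(t_n)-\rho(t_n-s)\big].
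$$

This is either nonnegative for all $s\ge0$ or nonpositive for all $s\ge0$. Lemma 1, applied to $(V,\phi)$ or to $(\phi,V)$, gives $V(\tau,\cdot)=\phi(\tau,\cdot)$. This proves (9). ∎

### 5.3. Stability of the position

**Lemma 4.** *If (9) holds along some sequence $t_n\to\infty$, then $\rho$ has a finite limit.*

*Proof.* **Constants.** For $0\le p\le1$ and $|q|\le1$ define

$$
G(t,p,q)=\frac{(1+q)F(t,p)-F(t,(1+q)p)}{q}
=F(t,p)-p\int_0^1F_w(t,p+sqp)\,ds .
$$

The second expression defines $G$ at $q=0$ and shows that $G$ is bounded and uniformly continuous. Moreover, $G(t,1,q)=c(t,1+q)\ge\sigma$. We can therefore choose, in this order:

- $R>0$ such that $G(t,\phi(t,y),q)\ge\sigma/2$ and $\phi(t,y)\ge\frac34$ for $y\ge R$, $|q|\le1$;
- $\lambda>0$ such that $\lambda^2\phi+2\lambda\phi_y\le\sigma/2$ everywhere;
- $N>\max k$ such that $\frac N2e^{-\lambda y}\phi_y\ge\sup|G|+\sigma/2$ for $0\le y\le R$.

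The last choice uses the lower bound on $\phi_y$ in Lemma 1.

Put $m=\frac12\min k$. Let $A$ be any number so large that $e^{-\lambda(A-R)}\le\frac12$ and $Ne^{-\lambda A}\le m$. By (9) and Lemma 2, there is a time $\theta=t_n\ge t_0$ at which $h-g>A$ and $|v_y-\phi_y|\le e^{-\lambda A}\phi_y$ on $[0,A]$. Integrating from $y=0$ gives

$$
|v(\theta,y)-\phi(\theta,y)|\le e^{-\lambda A}\phi(\theta,y),\qquad 0\le y\le A.\tag{10}
$$

Translate $x$ so that $h(\theta)=A$. This does not change the increments of $\rho$, and now $g(t)<0$ for $t\ge\theta$.

**The barrier.** For either sign let $E(x)=\pm e^{-\lambda x}$. For $t\ge\theta$ and $0\le x\le H(t)$ define

$$
W(t,x)=\big(1+E(x)\big)\,\phi\big(t,H(t)-x\big),\qquad\text{where}\quad H'=k+NE(H),\quad H(\theta)=A .
$$

We have $H'\ge m$ whenever $H\ge A$. Hence $H(t)\ge A+m(t-\theta)$, and integrating $|H'-k|$ gives

$$
\big|H(t)-A-K(t)+K(\theta)\big|\le\frac{N}{\lambda m}e^{-\lambda A}.\tag{11}
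$$

With $y=H(t)-x$ we have $E(H)=E(x)e^{-\lambda y}$ and

$$
W_t=(1+E)(\phi_t+H'\phi_y),\qquad W_{xx}=(1+E)\phi_{yy}+E\,(\lambda^2\phi+2\lambda\phi_y),
$$

where $E=E(x)$. The equation for $\phi$ therefore gives

$$
\frac{W_t-W_{xx}-F(t,W)}{E}
=N(1+E)e^{-\lambda y}\phi_y+G(t,\phi,E)-(\lambda^2\phi+2\lambda\phi_y).
$$

The right side is nonnegative. For $y\ge R$ this follows from the choice of $R$ and $\lambda$. For $y\le R$ we have $x\ge A-R$, so $1+E\ge\frac12$ and the choice of $N$ applies. Thus $W$ is a supersolution for the sign $+$ and a subsolution for the sign $-$. At its free boundary,

$$
H'+\mu W_x(t,H)=(N-k)E(H),\tag{12}
$$

which is nonzero and has the sign of $E$.

**Comparison.** Take the sign $+$. We claim that $h\le H$ for all $t\ge\theta$. If not, let $[\theta,t_*]$ be the maximal interval starting at $\theta$ on which $h\le H$, where possibly $t_*=\theta$. Then $h(t_*)=H(t_*)$. On the parabolic boundary of $\{\theta\le t\le t_*,\ 0\le x\le h(t)\}$ we have $w\le W$:

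- at $t=\theta$, by (10) and $e^{-\lambda x}\ge e^{-\lambda A}$;
- at $x=0$, because $W=2\phi(t,H)\ge\frac32$;
- at $x=h(t)$, because $w=0$.

So $w\le W$ throughout this region. Both functions vanish at $(t_*,h(t_*))$, and (12) gives

$$
h'(t_*)=-\mu w_x\le-\mu W_x<H'(t_*).
$$

Hence $h<H$ just after $t_*$, contradicting maximality.

For the sign $-$, the same argument on $0\le x\le H(t)$, with the inequalities reversed, gives $H\le h$. Here $W\le w$ at $t=\theta$ by (10), and $W=0\le w$ at both $x=0$ and $x=H(t)$.

Thus $h$ lies between the two curves $H$, and (11) yields

$$
|\rho(t)-\rho(\theta)|\le\frac N{\lambda m}e^{-\lambda A}\qquad\text{for all }t\ge\theta .
$$

The constants $N,\lambda,m$ do not depend on $A$, which can be taken arbitrarily large. By Cauchy's criterion, $\rho$ converges. ∎

### 5.4. Conclusion

A record sequence exists, so Lemmas 3 and 4 show that $\rho=h-K$ has a finite limit. But then *every* sequence $t_n\to\infty$ is a record sequence. By Lemma 3,

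$$
v(t,\cdot)-\phi(t,\cdot)\to0\quad\text{in }C^1_{\rm loc}[0,\infty)\quad\text{as }t\to\infty .
$$

In particular, $h'(t)-k(t)=\mu\big(v_y(t,0)-\phi_y(t,0)\big)\to0$.

It also follows that, for each fixed $A$, the difference $w(t,x)-\phi(t,h(t)-x)$ tends to $0$ uniformly on $h(t)-A\le x\le h(t)$. On the remaining interval $0\le x\le h(t)-A$, we use (8) and the bound (6) for $\phi$, taking the smaller of the two constants $\nu$:

$$
|w(t,x)-\phi(t,h(t)-x)|\le2e^{-\nu A}+e^{-\sigma(t-t_0)}+e^{\nu g(t)}.
$$

Letting $t\to\infty$ and then $A\to\infty$ gives uniform convergence on $[0,h(t)]$. Undoing the normalization proves Theorem B. ∎
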